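\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathpazo}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\di}{\,\mathrm{d}i}

\begin{document}

\title{Tax Salience and Equality:\\A Short Proof Using the Rebate Share}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent When workers under-perceive a linear income tax, making the tax more salient lowers equality at the utilitarian optimum. Craig and Sher (2026) prove this by signing income and substitution effects along an equality-efficiency frontier. We give a short, self-contained proof under the same assumptions. We let the planner choose the \textit{rebate share}, the ratio of the lump-sum rebate to average equivalent consumption. Equality depends only on this share, and efficiency only on its product with salience. Log welfare is then a concave benefit minus a convex cost, and the theorem follows from one first-order condition. The same formulas show that salience raises the price of equality, and prove that its effect on efficiency can have either sign.
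\end{abstract}

\section{Introduction}

A tax that workers partly overlook discourages less work, so it is a cheaper way to redistribute. A government that insists on transparency gives up this advantage. Craig and Sher (2026) ask who bears the loss. Writing utilitarian welfare as the product of equality and efficiency, they find that greater salience always lowers equality at the optimal tax rate, while efficiency may move either way.

The statement about equality is their main result (their Theorem 2), and its proof has several stages. They confine the optimum to a set of admissible tax rates and verify a second-order condition there. They sign the partial derivatives of equality by comparing Lorenz curves. They then split the response to salience into income and substitution effects, using a relaxed and a compensated problem. Signing the substitution effect takes two second derivatives of efficiency and a differential equation for the paths along which equality is constant.

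We show that all of these stages can be dropped. Let $s$ be salience, and let $x$ be the rebate divided by average equivalent consumption. Then
\begin{equation*}
\log(\text{Welfare}) \;=\; \text{constant} \;+\; \underbrace{f(x)}_{\text{log equality}} \;-\; \underbrace{C(sx)}_{\text{efficiency loss}},
\end{equation*}
where $f$ is increasing and concave, $C$ is increasing and convex, and neither function involves $s$. The planner sets $f'(x)=sC'(sx)$. Greater salience raises the right-hand side and leaves the left-hand side alone, so $x$ falls, and equality falls with it.

Section \ref{sec:main} gives the complete argument. It uses only calculus and Jensen's inequality, and it establishes existence, uniqueness and differentiability of the optimum along the way. Section \ref{sec:further}, which the proof does not need, recovers Craig and Sher's result on the price of equality. It also proves that the effect on efficiency is ambiguous, which they demonstrate by simulation.

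\subsection{Related Literature}

The model, the theorem and the price of equality are due to Craig and Sher (2026), and theirs is the only earlier proof we know of. Three parts of their appendix are close to our argument. First, they show that equivalent consumption is affine in income and changes proportionately along a path of constant equality (Lemma A.8). Our $x$ is constant along exactly those paths. Second, in extending their theorem to other reference levels of labor (Appendix B.4), they use a variable equal to $\log[x/(1-x)]$ and split log welfare into two terms, one free of $s$. That extension takes their main theorem and second-order condition as inputs. Third, their Lemma A.9 contains a curvature calculation similar to our Lemma \ref{lem:f}. What we add is the observation that, in the variable $x$ itself, salience enters only through $sx$ and each term has the right curvature on its own.

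The welfare decomposition goes back to Kolm (1969) and Atkinson (1970). Concavity of power means is classical (Hardy, Littlewood and P\'olya, 1952), although we prove the version we use. Our last step is the usual comparative statics argument from a first-order condition, treated in general by Edlin and Shannon (1998). For the optimal linear tax without misperception, see Sheshinski (1972), the comparative statics of Helpman and Sadka (1978), and the explicit solution of Deaton (1983). On salience, see Chetty, Looney and Kroft (2009) and Goldin (2015).

\section{A model of under-perceived taxes}

\subsection{Taxes and labor supply}

Agents are indexed by $i\in[0,1]$, and all integrals are over this interval. Wages $w_i>0$ are strictly increasing in $i$, so they lie between $w_0>0$ and $w_1<\infty$. Earning income $z\geq0$ costs agent $i$
\begin{equation*}
v_i(z)=\frac{(z/w_i)^{1+1/\varepsilon}}{1+1/\varepsilon},\qquad \varepsilon>0.
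\end{equation*}
Income is taxed at rate $\tau\geq0$, and everyone receives the rebate $\tau\bar z$, where $\bar z=\int z_i\di$. At \textbf{salience} $s\in(0,1]$, the \textbf{perceived tax rate} is $t=s\tau$, and agent $i$ chooses $z_i$ to maximize $(1-t)z_i-v_i(z_i)$.

Put $K=\int w_i^{1+\varepsilon}\di$ and $k_i=w_i^{1+\varepsilon}/K$, so that $\int k_i\di=1$. For $t<1$, the agent's first-order condition gives
\begin{equation}\label{eq:behavior}
z_i=k_i\bar z,\qquad \bar z=K(1-t)^\varepsilon,\qquad v_i(z_i)=\frac{\varepsilon}{1+\varepsilon}(1-t)z_i.
\end{equation}

\subsection{Welfare, equality and efficiency}

Agent $i$'s \textbf{equivalent consumption} is $\hat c_i=(1-\tau)z_i+\tau\bar z-v_i(z_i)$. Utilitarian welfare is $W=\int u(\hat c_i)\di$, where $u(c)=c^{1-\rho}/(1-\rho)$ with $\rho>0$, and $u(c)=\log c$ if $\rho=1$. We set $u=-\infty$ where these formulas do not apply. A tax rate is \textbf{$s$-optimal} if it maximizes $W$ at salience $s$. If $t\geq1$, nobody works and every $\hat c_i$ is zero, which is worse than having no tax. We therefore take $\tau\in[0,1/s)$.

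The \textbf{equally distributed equivalent} $\xi$, \textbf{efficiency} $\mu$ and \textbf{equality} $E$ are
\begin{equation*}
\xi=u^{-1}(W),\qquad \mu=\int\hat c_i\di,\qquad E=\xi/\mu.
\end{equation*}
Maximizing $W$ is the same as maximizing $\xi=E\times\mu$. We write $E(s)$ and $\mu(s)$ for equality and efficiency at the $s$-optimal tax rate. Derivatives at $s=1$ are one-sided.

\section{The effect of salience on equality}\label{sec:main}

\begin{thm}[Craig and Sher, 2026, Theorem 2]\label{thm:main}
For every $s\in(0,1]$ there is a unique $s$-optimal tax rate. It lies in $(0,1)$ and is smooth in $s$, and $E'(s)<0$.
\end{thm}

We first change the policy variable so that equality and efficiency each depend on a single number. We then find the shape of each, and differentiate the first-order condition.

\subsection{The rebate share as the policy variable}

Taxes and rebates cancel in the aggregate, so $\mu=\int[z_i-v_i(z_i)]\di$. By (\ref{eq:behavior}),
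\begin{equation}\label{eq:mu}
\mu=\frac{1+\varepsilon t}{1+\varepsilon}\,\bar z=\mu_0(1+\varepsilon t)(1-t)^\varepsilon
\qquad\text{and}\qquad z_i-v_i(z_i)=\mu k_i,
\end{equation}
where $\mu_0=K/(1+\varepsilon)$. Define the \textbf{rebate share} $x=\tau\bar z/\mu$. Agent $i$'s rebate net of tax is $\tau\bar z(1-k_i)=\mu x(1-k_i)$. Adding this to $z_i-v_i(z_i)$ gives the first identity below, and (\ref{eq:mu}) gives the second:
\begin{equation}\label{eq:key}
\hat c_i=\mu\,\big[\underbrace{(1-x)k_i+x}_{q_i(x)}\big],\qquad\qquad sx=\frac{(1+\varepsilon)t}{1+\varepsilon t}.
\end{equation}

The first identity says that relative positions depend only on $x$. They move linearly from laissez-faire at $x=0$ to complete equality at $x=1$. Since $E$ is unchanged when all $\hat c_i$ are scaled by a common factor, for $x\in[0,1]$ we have $\log E=f(x)$, where
\begin{equation*}
f(x):=\frac{1}{1-\rho}\log\int q_i(x)^{1-\rho}\di
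\qquad\Big(f(x):=\int\log q_i(x)\di\ \text{ if }\rho=1\Big).
\end{equation*}

The second identity says that $t$ depends only on $y=sx$. The map $t\mapsto y$ is an increasing bijection of $[0,1)$ onto itself, with $\mathrm{d}y/\mathrm{d}t=(1+\varepsilon)/(1+\varepsilon t)^2$. So choosing $\tau\in[0,1/s)$ is equivalent to choosing $x\in[0,1/s)$. Moreover, by (\ref{eq:mu}), the \textbf{efficiency loss} $C:=\log(\mu_0/\mu)$ is a smooth function of $y$ alone. Hence, for $x\leq1$,
\begin{equation}\label{eq:objective}
\log\xi=\log\mu_0+f(x)-C(sx).
\end{equation}

\subsection{The efficiency loss is convex}

\begin{lem}\label{lem:C}
$C'(0)=0$, $C''>0$ on $[0,1)$, and $C'(y)\to\infty$ as $y\to1$.
\end{lem}
\textit{Proof.} By (\ref{eq:mu}) and the chain rule,
\begin{equation*}
C'(y)=\left(\frac{\varepsilon}{1-t}-\frac{\varepsilon}{1+\varepsilon t}\right)\frac{(1+\varepsilon t)^2}{1+\varepsilon}
=\frac{\varepsilon t(1+\varepsilon t)}{1-t}.
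\end{equation*}
The last expression vanishes at $t=0$, has a positive derivative in $t$, and diverges as $t\to1$. $\square$

\subsection{Log equality is concave}

\begin{lem}\label{lem:f}
$f$ is smooth on $[0,1]$, with $f''<0$ and $f'(1)=0$. Consequently $f'>0$ on $[0,1)$.
\end{lem}
\textit{Proof.} The $q_i(x)$ are bounded above and away from zero, uniformly for $x$ in a neighborhood of $[0,1]$, so we may differentiate under the integral sign. Let $r_i=(1-k_i)/q_i$, and let $\langle\cdot\rangle$ denote the average over agents with weights proportional to $q_i^{1-\rho}$. For every $\rho>0$, including $\rho=1$,
\begin{align}
f'&=\frac{\int q_i^{-\rho}(1-k_i)\di}{\int q_i^{1-\rho}\di}=\langle r\rangle,\label{eq:f1}\\
f''&=-\rho\langle r^2\rangle-(1-\rho)\langle r\rangle^2
=-\langle r\rangle^2-\rho\,\big\langle(r-\langle r\rangle)^2\big\rangle.\label{eq:f2}
\end{align}
Since $k_i$ is strictly increasing with mean one, $r_i$ takes each sign on a set of positive measure. So the variance in (\ref{eq:f2}) is positive, and $f''<0$. At $x=1$ every $q_i$ equals one, so $f'(1)=\int(1-k_i)\di=0$. $\square$

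\subsection{Completing the proof: Salience lowers the rebate share}

\textit{Proof of Theorem \ref{thm:main}.} A share $x>1$, which is available only if $s<1$, is worse than $x=1$. Indeed, it has lower $\mu$ by Lemma \ref{lem:C}, and Jensen's inequality gives $W\leq u(\mu)$, with equality at $x=1$. So the planner maximizes (\ref{eq:objective}).

By Lemmas \ref{lem:C} and \ref{lem:f}, the derivative $f'(x)-sC'(sx)$ is strictly decreasing in $x$, positive at $x=0$, and negative near $x=1$. There is thus a unique optimal share $x(s)\in(0,1)$, characterized by
\begin{equation}\label{eq:foc}
f'(x)=sC'(sx).
\end{equation}
Since $f''-s^2C''<0$, the implicit function theorem shows that $x(s)$ is smooth, with
\begin{equation}\label{eq:xprime}
x'(s)=\frac{C'(sx)+sx\,C''(sx)}{f''(x)-s^2C''(sx)}<0.
\end{equation}
By (\ref{eq:key}), the corresponding tax rate is $x/[1+\varepsilon(1-sx)]$, which is smooth in $s$ and lies in $(0,1)$. Finally, $E(s)=e^{f(x(s))}$, so
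\begin{equation*}
E'(s)=E(s)\,\underbrace{f'(x(s))}_{+}\,\underbrace{x'(s)}_{-}<0.\qquad\square
\end{equation*}

\section{The price of equality and the effect on efficiency}\label{sec:further}

Craig and Sher explain their theorem through the \textbf{price of equality} $p_E$, the efficiency given up per marginal unit of equality at a fixed level of salience. For us, their central lemma (Lemma 4) is a by-product. Since $\mu=\mu_0e^{-C(sx)}$, $E=e^{f(x)}$ and $s\mu=t\bar z/x$,
\begin{equation}\label{eq:price}
p_E=-\frac{\partial\mu/\partial x}{\partial E/\partial x}=\frac{s\mu\,C'(sx)}{Ef'(x)}=\frac{t\bar z\,C'(sx)}{xEf'(x)}.
\end{equation}

\begin{prop}\label{prop:price}
Suppose that $0<x<1$ and $t\leq1/(1+\varepsilon)$.\footnote{These are the positive tax rates that Craig and Sher call admissible: higher-wage agents are better off, and the rate does not exceed the one that maximizes revenue.} Then $\partial p_E/\partial s>0$, holding $E$ fixed.
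\end{prop}
\textit{Proof.} Fixing $E$ fixes $x$, and hence the last denominator in (\ref{eq:price}). In the numerator, $C'(sx)$ has a positive derivative in $s$. The other factor, $t\bar z=Kt(1-t)^\varepsilon>0$, has a nonnegative derivative in $s$, because $t$ rises with $s$ and $t\leq1/(1+\varepsilon)$. $\square$

\medskip
Efficiency behaves differently from equality because it depends on $sx(s)$, in which one factor rises as the other falls. Neither factor always wins.

\begin{prop}\label{prop:efficiency}
$\mu'(s)$ has the sign of $f'(x)+xf''(x)$ at $x=x(s)$. For any wage distribution and any $\varepsilon>0$:
\begin{enumerate}
\item[(i)] given $\rho$, we have $\mu'(s)<0$ for all sufficiently small $s$;
\item[(ii)] given $s$, we have $\mu'(s)>0$ for all sufficiently small $\rho$.
\end{enumerate}
\end{prop}
The proof is in the Appendix. In particular, when inequality aversion is low, efficiency falls with salience near $s=0$ and rises with it at $s=1$. This is the pattern in Craig and Sher's simulations with $\rho=0.1$ (their Appendix C).

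\section{Conclusion}

Salience leaves unchanged the equality that a given rebate share delivers, and raises the marginal efficiency cost of that share. A planner facing more salient taxes therefore chooses a smaller share and accepts less equality.

The argument relies on two features of the model. A common constant elasticity makes relative positions depend on one number, and the equality measure is scale invariant. Heterogeneous salience would remove the first feature. A positive reference level of labor, which Craig and Sher treat in an extension that we have not revisited, would remove the second.

\appendix
\section*{Appendix}
\section{Proof of Proposition \ref{prop:efficiency}}

By (\ref{eq:xprime}) and (\ref{eq:foc}),
\begin{equation*}
\frac{\mathrm{d}}{\mathrm{d}s}\big[sx(s)\big]=x+sx'(s)=\frac{f'(x)+xf''(x)}{f''(x)-s^2C''(sx)}.
\end{equation*}
The denominator is negative, and $\mu'(s)=-\mu\,C'(sx)\,\frac{\mathrm{d}}{\mathrm{d}s}[sx(s)]$ with $\mu C'(sx)>0$. This proves the claim about the sign.

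\medskip
\noindent\textit{Part (i).} As $s\to0$, we have $0<f'(x(s))\leq sC'(s)\to0$. By Lemma \ref{lem:f}, $x(s)\to1$, and so $f'+xf''\to f''(1)<0$.

\medskip
\noindent\textit{Part (ii).} Fix $s$ and let $\rho\to0$. The functions $q_i$, $r_i$ and $C$ do not depend on $\rho$. Since $\int(1-k_i)\di=0$ and $\int q_i\di=1$, equation (\ref{eq:f1}) gives
\begin{equation*}
\frac{f'(x)}{\rho}=\frac{\int\rho^{-1}(q_i^{-\rho}-1)(1-k_i)\di}{\int q_i^{1-\rho}\di}\;\longrightarrow\;\int(k_i-1)\log q_i(x)\di,
\end{equation*}
uniformly for $x\in[0,1]$. In particular $f'\to0$ uniformly, so (\ref{eq:foc}) and Lemma \ref{lem:C} imply that $x(s)\to0$. Because $f'/\rho$ and the $r_i$ are uniformly bounded, (\ref{eq:f2}) shows that $f''/\rho$ is uniformly bounded too. Therefore, at $x=x(s)$,
\begin{equation*}
\frac{f'(x)+xf''(x)}{\rho}\;\longrightarrow\;\int(k_i-1)\log k_i\di>0,
\end{equation*}
where the integrand is positive whenever $k_i\neq1$. $\square$

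\end{document}
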